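# A shooting proof of the Franca–Sfecci theorem on radial solutions with indefinite weights and Hardy potentials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Franca and Sfecci [FS, Theorems 2.15 and 2.16] studied the radial equation

$$u''+\frac{n-1}{r}u'+\frac{h(r)}{r^2}u+f(u,r)=0,\qquad r>0,\quad n>2, \tag{1}$$

where $f$ is an absorption in a ball and a supercritical source far away. For every $k$ they obtain a regular fast-decay solution with $k$ zeros, at the end of an interval of slow-decay solutions with $k$ zeros. They also obtain the Kelvin dual statement.

A piecewise power model was treated earlier in [FS0]. Related results are due to Dalbono and Franca [DF] and Sfecci [S]. All these papers use invariant manifolds.

The only proof of the theorem that I know is the original one. It constructs non-autonomous stable and unstable manifolds from exponential dichotomies and extends them to flows with blow-up. It locates them by Ważewski's principle and shows by a linking-number homotopy that the stable one spirals. It then follows nested regions bounded by the two manifolds.

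**What is new.** We give a one-parameter shooting proof that uses none of this machinery. Assign to a regular solution its number of zeros, plus $\frac12$ if it decays fast. An energy estimate shows that this index starts at $0$, is unbounded, and cannot skip a value. The required solutions are those at which it first equals $k+\frac12$.

The proof also needs fewer hypotheses:

- It uses no derivative of $f$ in $r$ and no rate of convergence of the nonlinearity at infinity.
- Superlinearity is replaced by a finite threshold.
- Forward continuability is not assumed.

The ingredients are classical: Fowler's substitution [F], its energy (used for the autonomous case in [FS0]), and limit equations [Mar]. Adding one zero at a time is the idea of McLeod, Troy and Weissler [MTW]; see also Yanagida and Yotsutani [YY]. The last step uses the polar half-plane, as [DF, FS] do.

## 2. Statement

Let $h$ and $f$ be continuous. Let $f$ be differentiable and locally Lipschitz in $u$, with $f(0,r)=0$. Zeros of nontrivial solutions are then simple. Put $\nu=(n-2)/2$ and $\kappa(\eta)=\nu-\sqrt{\nu^2-\eta}$.

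For $\alpha\in\mathbb R$, the substitution $t=\ln r$, $x=r^\alpha u$ turns (1) into

$$\ddot x+(n-2-2\alpha)\dot x=\big(\alpha(n-2-\alpha)-h(e^t)\big)x-g_\alpha(x,t), \tag{2}$$

where $g_\alpha(x,t)=e^{(\alpha+2)t}f(e^{-\alpha t}x,e^t)$. We assume the following.

**(A1)** $h$ has finite limits $\eta$ at $0$ and $\beta$ at $\infty$, and $\sup h<\nu^2$.

**(A2)** For some $\alpha_0$ with $\alpha_0(n-2-\alpha_0)>\eta$, we have $\partial_xg_{\alpha_0}(x,t)\to0$ as $x\to0$, uniformly for $t$ bounded above.

**(A3)** For some $\alpha<\nu$ with $\alpha(n-2-\alpha)>\beta$, we have $\partial_xg_\alpha(x,t)\to0$ as $x\to0$, uniformly for $t$ bounded below. Moreover $g_\alpha(x,t)\to G(x)$ locally uniformly as $t\to\infty$. The quotient $G(x)/x$ is nondecreasing in $|x|$ on each half-line and exceeds $\nu^2-\beta$ for large $|x|$.

**(A4)** For some $R=e^T$, we have $uf(u,r)\le0$ for $r\le R$. Every solution on an interval $(r_1,r_2]$ with $r_1\ge R$ and with finitely many zeros extends to $r_1$.

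Call a solution

- *regular* if $r^{\alpha_0}u\to0$ as $r\to0$;
- *fast* if $r^\alpha u\to0$ as $r\to\infty$;
- *slow* if $r^\alpha|u|$ lies between two positive constants for large $r$.

By Lemma 1 below, distinct regular solutions do not meet near $0$, so their values there order them linearly. Fast solutions are ordered likewise near $\infty$. A *labelling* is an increasing bijection from $\mathbb R$ onto one of these two sets that sends $0$ to the zero solution. We write labellings as $u(\cdot,d)$ and $v(\cdot,L)$. The labels in [FS] are

$$d=\lim_{r\to0}r^{\kappa(\eta)}u,\qquad L=\lim_{r\to\infty}r^{n-2-\kappa(\beta)}u. \tag{3}$$

**Theorem.** *Assume (A1)–(A4) and fix any labellings. There are four strictly increasing positive sequences $(A_k^\pm)_{k\ge0}$ and $(B_k^\pm)_{k\ge0}$ with the following properties.*

1. *The solution $u(\cdot,\pm A_k^\pm)$ is fast and has exactly $k$ zeros. It equals $v(\cdot,\pm B_k^\pm)$ for even $k$ and $v(\cdot,\mp B_k^\mp)$ for odd $k$.*
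2. *There are numbers $a_0^\pm=0$ and $a_k^\pm\in[A_{k-1}^\pm,A_k^\pm)$, $k\ge1$, such that $u(\cdot,\pm d)$ is slow with exactly $k$ zeros whenever $a_k^\pm<d<A_k^\pm$.*

**Proposition.** *Assume also, as in [FS], that $(h-\eta)/r\in L^1(0,1)$ and $(h-\beta)/r\in L^1(1,\infty)$. Suppose that, for small $|x|$ and large $|t|$, the derivatives in (A2) and (A3) are bounded in absolute value by $\omega(|x|)$, where $\omega$ is nondecreasing and $\int_0^1\omega(s)\,ds/s<\infty$. Then the limits (3) define labellings.*

### Relation to the statement in [FS]

Hypotheses **H**, **gu**, **Gs** and **L1** of [FS, Theorem 2.15] correspond to (A1)–(A4), with $\alpha_0=2/(l_u-2)$, $\alpha=2/(l_s-2)$ and $G=Kg_{l_s}^{+\infty}$. A slow solution has $r^{n-2-\kappa(\beta)}|u|\to\infty$, which is slow decay in the sense of [FS].

The proof in [FS] relies on three properties that its printed hypotheses do not guarantee. Read with those hypotheses alone, the statement is false, as the Appendix shows. The three properties are these.

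**(a)** The condition $\partial_xg(0,t)=0$ holds uniformly in $t$, as in (A2) and (A3). This is needed for the local manifolds of [FS, Lemma A.1].

**(b)** The limits (3) parametrize the regular and the fast solutions [FS, Remark 2.7 and Lemma 2.13]. This gives the symbols $u(r,d)$ and $v(r,L)$ their meaning. Such a parametrization is automatically increasing, so it is a labelling. The Proposition proves (b), for instance, when $|\partial_xg|\le C|x|^\epsilon$.

**(c)** Solutions are continuable on $[R,\infty)$ [FS, Remark 3.5]. The second half of (A4) is weaker than this.

The second half of (A4) also holds whenever $f(u,r)/u$ is bounded below for bounded $r\ge R$, in particular when the lower limit in **L1** is uniform there. Indeed, near $r_1$ the function $w=r^\nu u$ has one sign, say $w>0$, and $\ddot w\le Cw$ by (2). Integrating twice and applying Gronwall's inequality bounds $w$. The equation then bounds $\ddot w$, so the solution extends.

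Thus the Theorem contains every conclusion of [FS, Theorem 2.15], and assumes nothing beyond what the original proof uses.

Theorem 2.16 of [FS] follows by Kelvin inversion. The function $\tilde u(s)=s^{2-n}u(1/s)$ solves (1) with $\tilde h(s)=h(1/s)$ and $\tilde g_{n-2-\alpha}(x,t)=g_\alpha(x,-t)$. This exchanges the hypotheses of the two theorems, the labels $d$ and $L$, and singular and slow solutions.

For $f=\pm K(r)|u|^{q-2}u$ as in [FS, Corollaries 1.2 and 1.3], all our assumptions hold, after inversion in the second case. Those corollaries therefore hold as printed, and their conditions on $K'$ can be dropped.

## 3. Four lemmas

### Small solutions

**Lemma 1.** *Consider $\ddot x+c\dot x=P(x,t)$, where $c\in\mathbb R$, $P(0,t)=0$, and $\partial_xP\ge m>0$ in the strip $|x|\le\delta$, $t\ge t_0$. For $\tau\ge t_0$, let $S_\tau$ be the set of solutions with $|x|\le\delta$ on $[\tau,\infty)$. Let $y$ be the difference of two distinct solutions.*

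*(a) While both solutions lie in the strip, $e^{ct}y\dot y$ is strictly increasing.*

*(b) If both belong to $S_\tau$, then $y\dot y<0$ on $[\tau,\infty)$. Moreover $y\to0$ and $e^{ct/2}y\to0$.*

*(c) For $|\xi|<\delta$, exactly one $x\in S_\tau$ has $x(\tau)=\xi$. Its slope $\dot x(\tau)$ is continuous in $\xi$.*

*(d) In any labelling of the solutions that tend to $0$, the Cauchy data depend continuously on the label.*

*Proof.* (a) The derivative is at least $e^{ct}(\dot y^2+my^2)>0$.

(b) By (a), $y$ is eventually monotone and of one sign, say positive. If its limit were positive, then $(\dot y+cy)^{\cdot}\ge my$ would force $\dot y\to\infty$. So $y\to0$. Hence $y\dot y<0$ for large $t$, and on all of $[\tau,\infty)$ by (a). Finally, $e^{ct}\dot y$ is negative and increasing, so $y=O(e^{-ct})$ if $c>0$. For $c\le0$ the last claim is immediate.

(c) Uniqueness follows from (b). Suppose a solution with $x(\tau)=\xi$ reaches $|x|=\delta$. Then $x\dot x>0$ at some earlier time, so by (a) it arrives transversally. The initial slopes leading first to $\delta$ and first to $-\delta$ therefore form disjoint open sets. These contain all large positive and all large negative slopes respectively. Some slope lies in neither set, which proves existence. This slope is monotone in $\xi$ by (b) and has closed graph, so it is continuous.

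(d) Fix labels $\ell_1<\ell_2$, and take $\tau$ such that both solutions satisfy $|x|<\delta$ on $[\tau,\infty)$. By (b), a solution with an intermediate label stays between them back to time $\tau$. By (c), the map $\ell\mapsto x_\ell(\tau)$ is an increasing bijection from $[\ell_1,\ell_2]$ onto an interval. It is therefore continuous, and so is $\dot x_\ell(\tau)$. ∎

From now on write

$$x=r^\alpha u,\qquad c=n-2-2\alpha>0,\qquad X=r^{\alpha_0}u,\qquad w=r^\nu u=e^{ct/2}x.$$

By (A1)–(A3), we can fix $m,\delta>0$ and $t_0>|T|$ so that Lemma 1 applies to $x$ for $t\ge t_0$, and to $X$ in reversed time for $t\le-t_0$. Let $x_d$ correspond to $u(\cdot,d)$. By Lemma 1(d), it depends continuously on $d$.

The function $w$ satisfies

$$\ddot w=\big(\nu^2-h(e^t)-g_\alpha(x,t)/x\big)w. \tag{4}$$

The coefficient is positive for $t\le T$ by (A4). After shrinking $\delta$, it is also positive for $t\ge T$, $|x|\le\delta$. A regular solution has $w\to0$ at $-\infty$ by Lemma 1(b). This gives:

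> **(W)** For $d>0$, the function $w$ is positive, increasing and convex for $t\le T$, as long as it exists. It remains so after $T$ as long as $|x_d|\le\delta$.

### Energy

Put $b=\alpha(n-2-\alpha)-\beta>0$, $F(x)=G(x)-bx$ and $V(x)=\int_0^xF$. Equation (2) reads

$$\ddot x+c\dot x+F(x)=\varepsilon(x,t),$$

where $\varepsilon\to0$ as $t\to\infty$, locally uniformly in $x$. The energy $E=\frac12\dot x^2+V(x)$ satisfies

$$\dot E=-c\dot x^2+\varepsilon\dot x\le\varepsilon^2/(4c). \tag{5}$$

On each half-line, $F(x)/x$ is nondecreasing in $|x|$. It tends to $-b$ at $0$ and eventually exceeds $\nu^2-\beta-b=c^2/4$. So $V$ is a double well. It tends to $+\infty$ at $\pm\infty$, has at most three critical values, and is negative at every nonzero critical point.

We may assume that $V<0$ for $0<|x|\le\delta$. Note that $E\ge0$ at every zero of $x$. Call a solution *bounded* if it exists for all large $t$ and $(x,\dot x)$ stays bounded as $t\to\infty$.

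**Lemma 2.** *(a) Given $E_1<E_2$, there is $\tau$ such that every solution with $E(t_1)\le E_1$ at some $t_1\ge\tau$ exists and has $E<E_2$ on $[t_1,\infty)$.*

*(b) For a bounded solution, either $(x,\dot x)\to0$, or $E$ has a negative limit and the solution is slow.*

*Proof.* (a) Increase $E_1$ slightly so that it is not a critical value of $V$. If the claim fails, there are solutions $x_j$ and intervals $[s_j,s_j']$, with $s_j\to\infty$, on which $E$ passes from $E_1$ to $E_2$ while staying in $[E_1,E_2]$. By (5), the lengths of these intervals tend to infinity.

By Arzelà–Ascoli, a subsequence of $x_j(s_j+\cdot)$ converges in $C^1[0,1]$ to a solution of $\ddot x+c\dot x+F(x)=0$ with $E(0)=E_1\le E(1)$. For this equation $\dot E=-c\dot x^2$, so the limit is an equilibrium. Then $E_1$ is a critical value, a contradiction.

(b) By (a), $E$ has a limit $E(\infty)$. For any $s_j\to\infty$, a subsequence of $x(s_j+\cdot)$ converges as above to an equilibrium $\xi$ with $V(\xi)=E(\infty)$. If $E(\infty)=0$, then $\xi$ is always $0$. Otherwise $E(\infty)<0$, which keeps $x$ away from $0$. ∎

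The next lemma says that a solution leaving the saddle with little energy cannot return.

**Lemma 3.** *There are $\sigma>0$ and $\tau\ge t_0$ with the following property. Suppose that $t_1\ge\tau$, $|x(t_1)|<\delta/2$ and $E(t_1)\le\sigma$. Then either $x\in S_{t_1}$, or $|x|$ first reaches $\delta$ at some $t_2>t_1$ and $x$ is slow with no zero in $[t_2,\infty)$.*

*Proof.* Choose $\mu>0$ with $V\le-\mu^2$ on the band $\delta/2\le|x|\le\delta$. Put $\sigma=\min(\mu^2/2,\,c\mu\delta/12)$. For large $\tau$, we have $|\varepsilon|\le c\mu/2$ in the band, and $E<2\sigma$ on $[t_1,\infty)$ by Lemma 2(a).

If $x\notin S_{t_1}$, it crosses the band just before $t_2$. Suppose that $E\ge-\sigma$ throughout this crossing. Then $|\dot x|\ge\mu$ there, so (5) gives $\dot E\le-\frac12c\mu|\dot x|$. Thus $E$ drops by at least $c\mu\delta/4\ge3\sigma$, a contradiction.

So $E<-\sigma$ at some time in $[t_1,t_2]$. For large $\tau$, Lemma 2(a) gives $E<-\sigma/2$ from then on. ∎

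**Lemma 4.** *For each $k$ there is $E_1>0$ such that, for all large $\tau$, every solution with $E(\tau)=E_1$ has at least $k$ zeros.*

*Proof.* Choose $\lambda,\Lambda>0$ such that $(F(x)-\varepsilon)/x\ge c^2/4+\lambda^2$ whenever $|x|\ge\Lambda$ and $|\varepsilon|\le1$. Whatever $E_1$ is, Lemma 2(a) gives $|\varepsilon|\le1$ along the solution on $[\tau,\infty)$ once $\tau$ is large. Then $\ddot w/w\le-\lambda^2$ wherever $|x|\ge\Lambda$. By Sturm comparison, every closed subinterval of length $\pi/\lambda$ contains a time at which $|x|<\Lambda$.

Also, (5) gives $\dot E\ge-2(c+1)(E-\min V+1)$. So if $E_1$ is large, $E$ stays so large on $[\tau,\tau+k(\pi/\lambda+2)]$ that $|\dot x|>\Lambda$ whenever $|x|\le\Lambda$.

Divide this interval into $k$ pieces of length $\pi/\lambda+2$. Each piece contains a time with $|x|<\Lambda$ at distance at least $1$ from its ends. There is a zero at distance less than $1$ from that time. ∎

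## 4. Proof of the Theorem

By Lemma 2(a), the set of $d$ for which $x_d$ is bounded is open. It contains $0$. Let $[0,d^*)$, with $d^*\le\infty$, be the largest interval of this form contained in it.

For $0<d<d^*$, the solution $x_d$ is fast or slow by Lemma 2(b). It has no zero for $t\le T$ by (W). It has none for large $t$, by Lemma 1(b) in the fast case. So its number of zeros $N(d)$ is finite. Define

$$I(d)=\begin{cases}N(d)&\text{if $x_d$ is slow},\\ N(d)+\frac12&\text{if $x_d$ is fast}.\end{cases}$$

### Step 1. The index cannot skip a value

*For $d'$ near $d$ we have $|I(d')-I(d)|\le\frac12$, and $I(d')=I(d)$ if $I(d)$ is an integer.*

Fix a large $t_1$ beyond the zeros of $x_d$. Zeros are simple, so for $d'$ near $d$ the solution $x_{d'}$ has exactly $N(d)$ zeros up to $t_1$.

If $x_d$ is slow, Lemma 2(a) keeps the energy of $x_{d'}$ below a negative constant after $t_1$. So $x_{d'}$ is slow and has no further zero.

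If $x_d$ is fast, Lemma 3 applies to $x_{d'}$. In the first alternative, $x_{d'}$ is fast with no further zero, by Lemma 1(b). In the second it is slow, and its further zeros lie in $[t_1,t_2]$. Lemma 1(a) allows at most one zero there.

### Step 2. The index is 0 for small $d$

Take $\sigma$ and $\tau$ from Lemma 3. For small $d>0$ we have $|x_d|<\delta/2$ on $[T,\tau]$ and $E(\tau)\le\sigma$. By (W), $w$ is positive and increasing as long as $|x_d|\le\delta$. This rules out $x_d\in S_\tau$, since Lemma 1(b) would then give $w\to0$. By Lemma 3, $x_d$ is positive and slow.

### Step 3. The index is unbounded

Suppose that $N<k$ on $(0,d^*)$. Take $E_1$ and a large $\tau$ from Lemma 4. The energy of $x_d$ at time $\tau$ is continuous in $d$, vanishes at $d=0$, and never equals $E_1$. So it stays below $E_1$.

Choose $d_j\uparrow d^*$ such that the Cauchy data of $x_{d_j}$ at $\tau$ converge to those of a solution $x_*$. By Lemma 2(a), $x_*$ is bounded. Simple zeros persist under perturbation, so $x_*$ is trivial or has fewer than $k$ zeros. By (A4) it exists back to $T$. Hence the data of $x_{d_j}$ at $T$ converge. By (W), the pairs $(w_j,\dot w_j)$ are then uniformly bounded on $(-\infty,T]$.

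We claim that $d^*<\infty$. Put $c_0=n-2-2\alpha_0$. By (A4), the positive functions $X_j=r^{\alpha_0}u(r,d_j)$ satisfy $\ddot X_j+c_0\dot X_j\ge mX_j$ for $t\le-t_0$. They increase from $0$ near $-\infty$, so they increase up to $-t_0$. Integration gives, for $s>0$,

$$ms\,X_j(-t_0-s)\le m\int_{-\infty}^{-t_0}X_j\,dt\le(\dot X_j+c_0X_j)(-t_0)\le C.$$

Thus all $X_j$ are less than $\delta/2$ on one fixed half-line. By Lemma 1(b) and (c), they lie below one fixed regular solution. This proves the claim.

The uniform bound on $(w_j,\dot w_j)$ now shows that $x_{d^*}$ exists up to $T$, so $x_{d^*}=x_*$. Then $x_{d^*}$ is bounded, contradicting the maximality of $d^*$.

### Step 4. The solutions

Put $A_k^+=\inf\{d\in(0,d^*):I(d)>k\}$. By Steps 2 and 3, $0<A_k^+<d^*$.

Every neighbourhood of $A_k^+$ contains points with $I\le k$ and points with $I\ge k+\frac12$. By Step 1, $I(A_k^+)$ is not an integer and lies in $[k,k+\frac12]$. Hence

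$$I(A_k^+)=k+\tfrac12.$$

In particular, the nondecreasing sequence $(A_k^+)$ is strictly increasing. Just to the left of $A_k^+$, Step 1 gives $I\ge k$, so $I=k$ there. Also $I=0$ on all of $(0,A_0^+)$.

Replacing $f(u,r)$ by $-f(-u,r)$ gives the numbers $A_k^-$. The solution $u(\cdot,\pm A_k^\pm)$ eventually has sign $\pm(-1)^k$, so the identities in part 1 define positive numbers $B_k^\pm$. Only their monotonicity remains.

### Step 5. The sequences $B_k^\pm$ increase

Let $p_+=x_{A_k^+}$ and $p_-=x_{-A_{k+1}^-}$. Both eventually have sign $(-1)^k$. By the symmetry just used, it suffices to show that $|p_+|<|p_-|$ for large $t$. Fix any $\tau\ge t_0$ with $p_\pm\in S_\tau$.

Write $(x_d,\dot x_d)=\rho(\sin\theta,\cos\theta)$, with $\theta$ continuous in $t$. Normalize by $\theta(T)\in(0,\pi)$ for $d>0$ and $\theta(T)\in(-\pi,0)$ for $d<0$. At every zero, $\dot\theta=1$. The solution $x_d$ has at most $k$ zeros for $0<d\le A_k^+$, and at most $k+1$ zeros for $-A_{k+1}^-\le d<0$. On both ranges, therefore,

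$$\theta(t)<(k+1)\pi\quad\text{for all }t. \tag{6}$$

On these two ranges, $d\mapsto(\theta(\tau),\rho(\tau))$ traces paths $\Gamma_+$ and $\Gamma_-$. They are disjoint by uniqueness, and both end in $k\pi<\theta<(k+1)\pi$.

Prolong $\Gamma_\pm$ by the polar coordinates of the segment $(sp_\pm(\tau),\dot p_\pm(\tau))$, with $s$ decreasing from $1$ to $0$. Since $p_\pm\dot p_\pm<0$, the new endpoint is $((k+1)\pi,|\dot p_\pm(\tau)|)$.

The prolonged paths are still disjoint. The two segments do not meet, because $\dot p_+(\tau)\ne\dot p_-(\tau)$ by Lemma 1(b). Now let $x$ start at time $\tau$ from a point of a segment with $s<1$. By Lemma 1(a), $|x|<|p_\pm|$ until $x$ vanishes. It must vanish: otherwise $x\in S_\tau$, and $\dot x(\tau)=\dot p_\pm(\tau)$ contradicts Lemma 1(b). Its angle then reaches $(k+1)\pi$. By (6), its starting point lies on neither original path.

Finally, start each path at its last point with $\rho=\rho_0$, for a small $\rho_0>0$. These points correspond to small $|d|$, hence to solutions without zeros. So $\Gamma_+$ starts at $\theta>0$ and $\Gamma_-$ starts at $\theta<0$.

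Both paths now lie in the quadrant $\{\theta\le(k+1)\pi,\ \rho\ge\rho_0\}$ and join its horizontal side to its vertical side. The path $\Gamma_+$ starts nearer the corner. Two paths in a rectangle whose endpoints alternate on the boundary must meet (see [Mae]). So $\Gamma_+$ also ends nearer the corner, that is,

$$|\dot p_+(\tau)|<|\dot p_-(\tau)|.$$

This holds for all large $\tau$. Integrating to $\infty$ gives $|p_+|<|p_-|$, and the Theorem is proved. ∎

## 5. Proof of the Proposition

We treat $L$. The argument does not use the sign of $c$, so it applies to $d$ after reversing time. Let $-\lambda<0<\lambda'$ be the roots of $z^2+cz=b$. Then $r^{n-2-\kappa(\beta)}u=e^{\lambda t}x$.

Take $\mu>0$ with $\mu^2-c\mu\le m$. For $x\in S_\tau$, the functions $\pm x-\delta e^{-\mu(t-\tau)}$ are nonpositive at $\tau$ and tend to $0$. By the equation they have no positive maximum. So fast solutions are $O(e^{-\mu t})$.

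The difference $y$ of two distinct fast solutions therefore solves $\ddot y+c\dot y=(b+Q(t))y$, where

$$|Q(t)|\le|\beta-h(e^t)|+\omega(Ce^{-\mu t})$$

is integrable at $\infty$. By Levinson's theorem [CL, Ch. 3, Theorem 8.1], such an equation has solutions asymptotic to $e^{-\lambda t}$ and to $e^{\lambda't}$. Since $y\to0$, the function $e^{\lambda t}y$ has a finite nonzero limit. Taking one of the two solutions to be $0$ shows that $L$ exists. The general case shows that $L$ is strictly increasing.

To attain a given $L$, put $\Delta=\lambda+\lambda'$ and consider

$$Y(t)=L+\int_t^\infty\frac{1-e^{-\Delta(s-t)}}{\Delta}\Big[(\beta-h(e^s))Y(s)-e^{\lambda s}g_\alpha(e^{-\lambda s}Y(s),s)\Big]ds.$$

The bracket vanishes at $Y=0$. For $|Y|\le|L|+1$, its Lipschitz constant in $Y$ is integrable in $s$. So for large $\tau$ the right side is a contraction of the ball $\sup_{t\ge\tau}|Y|\le|L|+1$. Its fixed point gives a fast solution $x=e^{-\lambda t}Y$ with label $L$. ∎

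## Appendix. The printed hypotheses alone do not suffice

Nothing above depends on this appendix. Take $h=0$, $q>2n/(n-2)$ and $\alpha_0=\alpha=2/(q-2)$. Let $f_0=K(r)|u|^{q-2}u$, where $K\ge0$ is smooth, $K=0$ for $r\le3$, and $K=1$ for $r\ge4$. Each example below satisfies the printed hypotheses of [FS, Theorem 2.15], with $R=1$.

**Properties (a) and (b).** Let $f=f_0-\chi(r)r^{-2}Mu$, where the smooth cutoff $\chi\ge0$ equals $1$ near $0$ and vanishes for $r\ge1$. We use two choices of $M$.

- Take $M=u^2/(1+u^2)$. Then (a) fails.
- Take $M=\psi(r^\alpha u)$, where $\psi\ge0$ is smooth away from $0$ and $\psi(x)=1/\big|\ln|x|\big|$ near $0$. Then (A1)–(A4) hold.

In either case, suppose that $u\to d>0$ as $r\to0$. Then $\ddot u+(n-2)\dot u=Mu\ge C/|t|$ near $t=-\infty$, for some $C>0$. Integration gives $\dot u\to-\infty$ as $t\to-\infty$, which is impossible for bounded $u$. So the solutions $u(r,d)$ of [FS] do not exist.

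**Property (c).** Let $A$ be the number $A_0^+$ for $f_0$, and fix $0<d_0<A$. Choose a smooth $\phi$ with $\phi'>0$, $\phi(u)\le u$, $\phi(u)=u$ for $u\le d_0/2$, and $\phi(+\infty)=d_0$. Choose a smooth $\chi$ with values in $[0,1]$, supported in $(1,3)$, and equal to $1$ exactly at $r=2$. Put

$$D=(1-\chi(r))u+\chi(r)\phi(u),\qquad \Phi=-D_r/D_u,$$

$$f=f_0-\zeta(D)\Big(\Phi_r+\Phi\Phi_u+\frac{n-1}{r}\Phi\Big).$$

Here $\zeta\ge0$ is smooth, equals $1$ on $(-\infty,d_0]$, and vanishes on $[2d_0,\infty)$.

The added term is smooth and vanishes unless $1<r<3$ and $u>d_0/2$. For each $r\ne2$ it vanishes for large $u$. At $r=2$ it is nonnegative, because $\Phi=0$ and $\Phi_r\le0$ there. So **L1** holds pointwise in $r$, as printed, and (a) and (b) hold too.

For $0<d\le d_0$, the solution $u(\cdot,d)$ follows the level curve $D=d$ for $r\le 3$, as long as it exists. If $d<d_0$, it is unchanged outside $(1,3)$ and so is slow. If $d=d_0$, it blows up at $r=2$. Hence no number $A_0^+$ has the stated properties.
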